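\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mM}{\mathcal{M}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\title{\textbf{Splitting Support Polynomials:\\ Covering Dimension of Codes and Minimal Blocking Sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a splitting theorem for support polynomials. If a list of linear forms has at most $(m-1)(\dim F+1)$ members in every subspace $F$, then it can be divided into two lists, each of whose products contains a monomial with all exponents smaller than $m$. The theorem holds over every field and in every dimension.

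As a consequence, a $q$-ary code whose coordinates can be partitioned into $\rho$ independent sets has a subcode of full support and dimension at most $2\lceil\log_q(\rho+1)\rceil$. The classical bound for this dimension, which is the critical exponent of the associated matroid, is $\rho$. The new bound is optimal up to the factor $2$. We also show that a minimal $r$-blocking set spanning $\PG(k-1,p^h)$ has more than $(p^{\lfloor hr/2\rfloor}-1)k$ points. In earlier bounds the coefficient of $k$ was linear in $hr$.
\end{abstract}

\section*{Introduction}

The supports of the codewords of a linear code are governed by products of linear forms. To a set $I$ of coordinates one attaches the product of the corresponding columns of a generator matrix, and $I$ lies in a support exactly when this product is a nonzero function. Alfarano, Borello, Neri and Ravagnani~\cite{ABNR} called this product the \emph{support polynomial}. They used it to prove that a minimal $[n,k]_q$ code has $n\ge (q+1)(k-1)$. Equivalently, a cutting blocking set in $\PG(k-1,q)$ has at least this many points, although an ordinary blocking set can be as small as a line. For cutting $r$-blocking sets, the least size is now known to have order $q^rk$ when $r$ is fixed; see~\cite{BDGP}.

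In~\cite{ABNR} one starts from a codeword and learns something about its support polynomial. In the opposite direction, one is given the coordinates and looks for codewords whose supports cover them. This is the \emph{critical problem} of Crapo and Rota~\cite{CR}, which contains graph colouring and nowhere-zero flows as special cases. The least number of codewords whose supports cover all coordinates is the \emph{covering dimension} of the code~\cite{BS}, or the \emph{critical exponent} of its matroid. It exceeds $r$ precisely when the columns of a generator matrix form an $r$-blocking set.

The smallest $r$-blocking sets lie in small subspaces, by the theorem of Bose and Burton~\cite{BB}. In high dimension the natural measure is therefore the \emph{density} $\rho$, that is, the largest ratio between the number of points in a subspace and its dimension. By Edmonds' theorem~\cite{Edm}, a set of density $\rho$ is a union of $\lceil\rho\rceil$ independent sets, and so its critical exponent is at most $\lceil\rho\rceil$. This argument underlies Jaeger's $8$-flow theorem~\cite{Jae} and Kung's bounds for minor-closed classes~\cite{Kung}. A logarithmic bound is available when all restrictions of the matroid have small cocircuits~\cite{Oxl}, as happens for sparse graphs. Codes with large minimum distance do not have this property.

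A closely related question asks for the size of a blocking set that spans $\PG(k-1,q)$ and is minimal with respect to inclusion. Dually, one asks for the size of an irredundant cover of $\F_q^k$ by hyperplanes with spanning normal vectors. For $q$ prime, Nagy, Pach and Tomon~\cite{NPT} proved a lower bound of order $k\log q/\log\log q$, building on~\cite{NP}. For $q=p^h$, the Frobenius argument of Alon and Tarsi~\cite{AT} gives a bound of order $hk$. To our knowledge, in all published bounds for minimal $r$-blocking sets the coefficient of $k$ is $O(\log q^r)$.

\paragraph{Our contribution.}
We improve both bounds exponentially. The idea is to replace the support polynomial by an ideal in several sets of variables, whose generators correspond to the ways of dividing the coordinates among several codewords. With two sets of variables, every coordinate defines a subspace of codimension two. The extra codimension compensates exactly for the loss that occurs at each step of a deletion--contraction argument in Koszul homology.

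The main results are the following.

\begin{itemize}
\item[---] By methods from commutative algebra:
\begin{enumerate}
\item a splitting theorem for products of linear forms over an arbitrary field (Theorem~\ref{thm:split}).
\end{enumerate}
\item[---] In combination with the Combinatorial Nullstellensatz:
\begin{enumerate}\setcounter{enumi}{1}
\item the upper bound $2\lceil\log_q(\rho+1)\rceil$ on the covering dimension of a code of density $\rho$ (Theorem~\ref{thm:cover}), which is optimal up to the factor $2$ (Example~\ref{ex:simplex});
\item a common nowhere-zero point for any $p^{\lfloor h/2\rfloor}-1$ invertible matrices over $\F_{p^h}$ (Corollary~\ref{cor:matrices}).
\end{enumerate}
\item[---] In finite geometry, for $q=p^h$ and $hr\ge2$:
\begin{enumerate}\setcounter{enumi}{3}
\item the lower bound $(p^{\lfloor hr/2\rfloor}-1)(k+1)+1$ on the size of a minimal $r$-blocking set spanning $\PG(k-1,q)$ (Corollary~\ref{cor:blocking}). For comparison, there are such sets with fewer than $2q^rk/(hr+1)$ points whenever $hr+1$ divides $k$ (Proposition~\ref{prop:series}).
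\end{enumerate}
\end{itemize}

We do not improve the known bounds on the length of minimal codes. Our bound for blocking sets says nothing when $h=r=1$, and in the other cases it leaves a roughly quadratic gap; see Remark~\ref{rem:open}.

\paragraph{Outline.}
Section~\ref{sec:prelim} relates support polynomials, the covering dimension and blocking sets. The splitting theorem is proved in Section~\ref{sec:hom}. It is applied to codes in Section~\ref{sec:codes} and to blocking sets in Section~\ref{sec:geom}.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We denote by $\F$ an arbitrary field and by $q=p^h$ a power of a prime $p$. We write $[n]=\{1,\ldots,n\}$. Dimensions are always vector space dimensions. A \textbf{list} in a finite-dimensional vector space $V$ is a finite sequence of nonzero vectors of $V$, possibly empty and possibly with repetitions. Its length is denoted by $|B|$.
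\end{notation}

\subsection{Support Polynomials and Density}

\begin{definition}
Let $B$ be a list in $V$ and let $F\subseteq V$ be a subspace. We denote by $B_F$ the sublist of the members of $B$ that lie in $F$. We denote by $B/F$ the list in $V/F$ formed by the images of the other members. The \textbf{density} of a nonempty list $B$ is
\[
\rho(B):=\max_{F\ne0}\frac{|B_F|}{\dim F}.
\]
\end{definition}

For subspaces $F\subseteq E\subseteq V$ we have
\begin{equation}\label{eq:contract}
|(B/F)_{E/F}|=|B_E|-|B_F|.
\end{equation}
In the rest of this section, $V$ is the space of linear forms in $\F[x_1,\ldots,x_k]$.

\begin{definition}
The \textbf{support polynomial} of a list $B$ in $V$ is $P_B:=\prod_{b\in B}b$. For an integer $m\ge2$, we say that $B$ is \textbf{$m$-free} if
\[
P_B\notin(x_1^m,\ldots,x_k^m),
\]
that is, if some monomial of $P_B$ has all its exponents smaller than $m$.
\end{definition}

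The interest of this notion comes from the following theorem of Alon.

\begin{theorem}[Combinatorial Nullstellensatz~\cite{Alon}]\label{thm:CN}
Let $f\in\F[x_1,\ldots,x_k]$ have degree $e_1+\cdots+e_k$, and suppose that $x_1^{e_1}\cdots x_k^{e_k}$ occurs in $f$. If $S_1,\ldots,S_k\subseteq\F$ satisfy $|S_i|>e_i$ for all $i$, then $f$ is nonzero at some point of $S_1\times\cdots\times S_k$.
\end{theorem}

\begin{lemma}\label{lem:avoid}
Let $B=(b_1,\ldots,b_n)$ be $m$-free. Let $\F'\supseteq\F$ be a field with at least $m$ elements and let $a_1,\ldots,a_n\in\F'$. Then there is $u\in(\F')^k$ with $b_i(u)\ne a_i$ for all $i\in[n]$.
\end{lemma}

\begin{proof}
The homogeneous part of highest degree of $\prod_i(b_i-a_i)$ is $P_B$. Hence Theorem~\ref{thm:CN} applies.
\end{proof}

\subsection{Covering Dimension and Blocking Sets}

Let $\mC$ be a nondegenerate $[n,k]_q$ code with generator matrix $G$. We regard the $i$-th column of $G$ as a linear form $b_i$, so that $uG=(b_1(u),\ldots,b_n(u))$ for $u\in\F_q^k$. The density of the list $B=(b_1,\ldots,b_n)$ does not depend on $G$, and we denote it by $\rho(\mC)$.

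\begin{definition}
The \textbf{covering dimension} $\gamma(\mC)$ is the least number of codewords whose supports cover $[n]$. Equivalently, it is the least dimension of a subcode with full support.
\end{definition}

We identify $\PG(k-1,q)$ with the projective space of $V$, and a set of points with a list of representatives.

\begin{definition}
Let $1\le r\le k-1$. A set $\mM\subseteq\PG(k-1,q)$ is an \textbf{$r$-blocking set} if it meets every subspace of codimension $r$. It is \textbf{minimal} if none of its proper subsets is an $r$-blocking set.
\end{definition}

Both notions can be expressed over an extension field. This is well known; see~\cite{CR}.

\begin{lemma}\label{lem:ext}
Let $B$ be a list of linear forms over $\F_q$ and let $r\ge1$. The following are equivalent.
\begin{enumerate}
\item There are $u_1,\ldots,u_r\in\F_q^k$ such that no $b\in B$ vanishes at all of them.
\item Some subspace of $V$ of codimension at most $r$ contains no member of $B$.
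\item There is $u\in\F_{q^r}^k$ with $b(u)\ne0$ for all $b\in B$.
\end{enumerate}
In particular, for $r\le k-1$, a set $\mM$ is an $r$-blocking set if and only if the hyperplanes $\{u\mid b(u)=0\}$, $b\in\mM$, cover $\F_{q^r}^k$.
\end{lemma}

\begin{proof}
The subspaces of codimension at most $r$ are the sets $\{v\in V\mid v(u_1)=\cdots=v(u_r)=0\}$. So (1) and (2) are equivalent. If $\beta_1,\ldots,\beta_r$ is a basis of $\F_{q^r}$ over $\F_q$ and $u=\sum_j\beta_ju_j$, then $b(u)=\sum_j\beta_jb(u_j)$. So (1) and (3) are equivalent.
\end{proof}

\section{Homological Approach}\label{sec:hom}

This section contains the proof of the splitting theorem. We first describe how a certain ideal changes when one vector is added to a list. We then bound the degrees in which the change is visible modulo $m$-th powers.

\begin{notation}
Throughout the section we fix a field $\F$ and integers $m\ge2$ and $t\ge1$. For a finite-dimensional $\F$-vector space $V$ we put
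\[
R(V):=\Sym(V^{\oplus t}).
\]
This is a graded polynomial ring in $t\dim V$ variables. Each $v\in V$ gives $t$ linear forms $v^{(1)},\ldots,v^{(t)}\in R(V)$, one for each summand. For a subspace $F\subseteq V$, we let $I_F$ be the ideal generated by all $v^{(j)}$ with $v\in F$ and $j\in[t]$. The zeroth power of an ideal is $R(V)$. If $M$ is a graded module, then $M_d$ is its part of degree $d$, and $M(-s)$ is the shifted module with $M(-s)_d=M_{d-s}$.
\end{notation}

\subsection{The Support Ideals}

\begin{definition}
The \textbf{support ideal} of a list $B$ in $V$ is
\[
K(B):=\prod_{b\in B}\big(b^{(1)},\ldots,b^{(t)}\big)\subseteq R(V).
\]
For the empty list, $K(B)=R(V)$.
\end{definition}

Thus $K(B)$ is generated by the products
\begin{equation}\label{eq:generators}
\prod_{j=1}^t\ \prod_{b\in B_j}b^{(j)},
\end{equation}
where $(B_1,\ldots,B_t)$ runs over the partitions of $B$ into $t$ sublists, some of which may be empty. For $t=1$ the only generator is the support polynomial.

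We use the following result of Conca and Herzog. Both sides of the identity commute with field extensions, so no assumption on $\F$ is needed.

\begin{theorem}[see {\cite[Lemma 3.2]{CH}}]\label{thm:CH}
Let $L_1,\ldots,L_n$ be nonzero ideals of a polynomial ring over a field, each generated by linear forms. Then
\[
L_1\cdots L_n=\bigcap_{\emptyset\ne S\subseteq[n]}\Big(\sum_{i\in S}L_i\Big)^{|S|}.
\]
\end{theorem}

Clearly $K(B)\subseteq I_F^{|B_F|}$ for every subspace $F$. Hence Theorem~\ref{thm:CH} gives
\begin{equation}\label{eq:CH}
K(B)=\bigcap_F I_F^{|B_F|}.
\end{equation}
Here $F$ may run either over all subspaces of $V$, or only over those spanned by sublists of $B$.

For a subspace $F\subseteq V$ we have $R(F)\subseteq R(V)$ and $R(V)/I_F=R(V/F)$. Multiplication induces an isomorphism of graded $R(V/F)$-modules
\begin{equation}\label{eq:gr}
R(F)_s\otimes_\F R(V/F)\ \cong\ I_F^s/I_F^{s+1}\qquad(s\ge0).
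\end{equation}
Concretely, take a basis of $V$ that contains a basis of $F$. The class of $f\in I_F^s$ is obtained by keeping those monomials of $f$ that have degree exactly $s$ in the variables coming from $F$.

\begin{proposition}\label{prop:filtration}
Let $B'$ be obtained from a list $B$ in $V$ by appending a nonzero vector $b$. There are subspaces $F_1,\ldots,F_N$ containing $b$, and homogeneous ideals
\[
K(B)=K_0\supseteq K_1\supseteq\cdots\supseteq K_N=K(B'),
\]
with the following property. For each $i\in[N]$, the graded $R(V)$-module $K_{i-1}/K_i$ is a direct sum of finitely many (possibly zero) copies of $K(B/F_i)(-|B_{F_i}|)$. Here $R(V)$ acts on $K(B/F_i)$ through its quotient $R(V/F_i)$.
\end{proposition}

\begin{proof}
Let $F_1,\ldots,F_N$ be the distinct subspaces spanned by $b$ together with a sublist of $B$, arranged by nondecreasing dimension. Put $K_0:=K(B)$ and
\[
K_i:=K_{i-1}\cap I_{F_i}^{|B_{F_i}|+1}.
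\]
By~\eqref{eq:CH} we have $K_N=K(B')$.

Fix $i$, and write $F=F_i$ and $s=|B_F|$. Since $K_{i-1}\subseteq I_F^s$, the quotient $K_{i-1}/K_i$ is isomorphic to the image $M$ of $K_{i-1}$ in the module~\eqref{eq:gr}. Consider the finite-dimensional vector space
\[
A:=\big\{a\in R(F)_s\ \big|\ a\in I_E^{|B'_E|}\text{ for every subspace }E\subsetneq F\big\}.
\]
It suffices to prove that
\begin{equation}\label{eq:piece}
M=A\otimes_\F K(B/F).
\end{equation}

\smallskip
\noindent\emph{The inclusion $\subseteq$.}
Let $f\in K_{i-1}$ and let $\bar f\in M$ be its class.

Suppose first that $E\subsetneq F$. We claim that $f\in I_E^{|B'_E|}$. If $b\notin E$, this holds because $f\in K(B)$. If $b\in E$, then the span of $B'_E$ is some $F_j$. It has smaller dimension than $F$, so $j<i$ and
\[
f\in I_{F_j}^{|B_{F_j}|+1}\subseteq I_E^{|B'_E|}.
\]
This proves the claim. In a basis of $V$ adapted to $E\subseteq F$, the powers of $I_E$ and $I_F$ are monomial ideals. Therefore
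\begin{equation}\label{eq:below}
\bar f\in\big(R(F)_s\cap I_E^{|B'_E|}\big)\otimes R(V/F).
\end{equation}

Suppose next that $E\supseteq F$, and use a basis adapted to $F\subseteq E$. Every monomial of $f$ has degree at least $|B_E|$ in the variables coming from $E$. The monomials that survive in $\bar f$ have degree exactly $s$ in the variables coming from $F$. Therefore
\begin{equation}\label{eq:above}
\bar f\in R(F)_s\otimes I_{E/F}^{|B_E|-s}.
\end{equation}

Intersecting~\eqref{eq:below} over all $E\subsetneq F$ gives $\bar f\in A\otimes R(V/F)$. Intersecting~\eqref{eq:above} over all $E\supseteq F$ gives $\bar f\in R(F)_s\otimes K(B/F)$, by~\eqref{eq:contract} and~\eqref{eq:CH}. The intersection of these two spaces is $A\otimes K(B/F)$.

\smallskip
\noindent\emph{The inclusion $\supseteq$.}
Let $a\in A$ and $\bar g\in K(B/F)$. Let $C$ be the sublist of the members of $B$ outside $F$. The projection $R(V)\to R(V/F)$ maps $K(C)$ onto $K(B/F)$, so $\bar g$ lifts to some $g\in K(C)$. For every subspace $E\subseteq V$ we have
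\[
g\in I_E^{|B_E|-|B_{E\cap F}|}.
\]
If $E\supseteq F$, then $a\in I_E^s$, and so $ag\in I_E^{|B_E|}$. If $E\not\supseteq F$, then $E\cap F\subsetneq F$, and the definition of $A$ gives $a\in I_E^{|B'_{E\cap F}|}$. Since $b\in F$, we have
\[
|B'_{E\cap F}|+|B_E|-|B_{E\cap F}|=|B'_E|,
\]
and so $ag\in I_E^{|B'_E|}$ in this case.

It follows from~\eqref{eq:CH} that $ag\in K(B)$. None of $F_1,\ldots,F_{i-1}$ contains $F$, so the second case shows that $ag\in K_{i-1}$. The class of $ag$ is $a\otimes\bar g$. This proves~\eqref{eq:piece}.
\end{proof}

\subsection{A Degree Bound for Koszul Homology}

Fix vectors $x_1,\ldots,x_k$ that span $V$. In this subsection they may be linearly dependent, and some may be zero. Let $J\subseteq R(V)$ be the ideal generated by the $tk$ elements
\begin{equation}\label{eq:powers}
\big(x_\ell^{(j)}\big)^m,\qquad \ell\in[k],\ j\in[t].
\end{equation}
For a graded $R(V)$-module $M$, let $H_i(M)$ be the $i$-th homology of the Koszul complex of $M$ on the sequence~\eqref{eq:powers}; see~\cite[Section 1.6]{BH}. The $i$-th term of this complex is a direct sum of copies of $M(-im)$, the differentials preserve degrees, and $H_0(M)=M/JM$.

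\begin{definition}
For a graded $R(V)$-module $M$ we put
\[
\mu(M):=\sup\{d-im\mid H_i(M)_d\ne0\},
\]
with the convention $\sup\emptyset=-\infty$.
\end{definition}

In a quotient $V/F$ we always use the images of $x_1,\ldots,x_k$ as spanning vectors. An $R(V/F)$-module then has the same Koszul complex over $R(V/F)$ and over $R(V)$, so $\mu$ is unambiguous. We have $\mu(M(-s))=\mu(M)+s$, and the value of $\mu$ on a finite direct sum is its maximum on the summands.

\begin{lemma}\label{lem:mu}
The following hold.
\begin{enumerate}
\item $\mu(R(V))\le t(m-1)\dim V$.
\item If $0\to M'\to M\to M''\to0$ is an exact sequence of graded modules, then
\[
\mu(M')\le\max\{\mu(M),\ \mu(M'')+m\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a basis of $V$ among $x_1,\ldots,x_k$. The corresponding elements of~\eqref{eq:powers} are the $m$-th powers of a set of variables for $R(V)$. They form a regular sequence, and the quotient $\bar R$ vanishes in degrees above $t(m-1)\dim V$.

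The Koszul complex on this regular sequence is a resolution of $\bar R$. Tensoring it with the Koszul complex on the remaining elements of~\eqref{eq:powers}, which is a bounded complex of free modules, gives the full Koszul complex. Hence $H_i(R(V))$ is the $i$-th Koszul homology of $\bar R$ on the remaining elements. It is a subquotient of a direct sum of copies of $\bar R(-im)$, so it vanishes in degrees above $t(m-1)\dim V+im$.

(2) The long exact sequence in homology contains
\[
H_{i+1}(M'')_d\longrightarrow H_i(M')_d\longrightarrow H_i(M)_d.
\]
If the middle term is nonzero, then $d-(i+1)m\le\mu(M'')$ or $d-im\le\mu(M)$.
\end{proof}

Passing to a quotient can increase the density of a list. We therefore need a bound that holds for all lists. It is expressed in terms of the \textbf{excess}
\[
\delta(B):=\max_{F\subseteq V}\big(|B_F|-(t-1)(m-1)\dim F\big).
\]
Taking $F=0$ shows that $\delta(B)\ge0$. The excess does not increase when we pass to a sublist.

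\begin{proposition}\label{prop:bound}
Every list $B$ in $V$ satisfies
\begin{equation}\label{eq:bound}
\mu(K(B))\le t(m-1)\dim V+\delta(B).
\end{equation}
Moreover, in the situation of Proposition~\ref{prop:filtration} we have, for all $i\in[N]$,
\begin{equation}\label{eq:piecebound}
\mu(K_{i-1}/K_i)\le t(m-1)\dim V+\delta(B')-m.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on the length of the list, for all spaces $V$ and all choices of spanning vectors at once. For the empty list, \eqref{eq:bound} is Lemma~\ref{lem:mu}(1).

Let $B'$ be obtained from $B$ by appending $b$, and assume that~\eqref{eq:bound} holds for all lists shorter than $B'$. Fix $i$ and write $F=F_i$. By~\eqref{eq:contract}, there is a subspace $E\supseteq F$ with
\[
\delta(B/F)=|B_E|-|B_F|-(t-1)(m-1)(\dim E-\dim F).
\]
Since $b\in F\subseteq E$, we have $|B_E|=|B'_E|-1$. Therefore
\begin{equation}\label{eq:excess}
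|B_F|+\delta(B/F)\le\delta(B')-1+(t-1)(m-1)\dim F.
\end{equation}
The list $B/F$ is shorter than $B'$. Proposition~\ref{prop:filtration}, the induction hypothesis and~\eqref{eq:excess} give
\begin{align*}
\mu(K_{i-1}/K_i)
&\le|B_F|+t(m-1)(\dim V-\dim F)+\delta(B/F)\\
&\le t(m-1)\dim V+\delta(B')-1-(m-1)\dim F.
\end{align*}
As $\dim F\ge1$, this proves~\eqref{eq:piecebound}.

We now apply Lemma~\ref{lem:mu}(2) to $0\to K_i\to K_{i-1}\to K_{i-1}/K_i\to0$ and obtain
\[
\mu(K_i)\le\max\{\mu(K_{i-1}),\ t(m-1)\dim V+\delta(B')\}.
\]
The induction hypothesis also applies to $K_0=K(B)$, and $\delta(B)\le\delta(B')$. Hence~\eqref{eq:bound} holds for $B'$.
\end{proof}

\subsection{The Splitting Theorem}

\begin{theorem}\label{thm:split}
Let $\F$ be a field, let $m\ge2$ and $t\ge1$, and let $B$ be a list of linear forms in $\F[x_1,\ldots,x_k]$. Suppose that
\begin{equation}\label{eq:hyp}
|B_F|\le(m-1)\big((t-1)\dim F+1\big)
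\end{equation}
for every space $F$ of linear forms. Then $B$ can be partitioned into $t$ sublists that are $m$-free.
\end{theorem}

\begin{proof}
Let $V$ be the space of linear forms, with spanning vectors $x_1,\ldots,x_k$, and put $d:=t(m-1)k$. The hypothesis says that $\delta(B)\le m-1$.

Starting from the empty list, append the members of $B$ one at a time and apply Proposition~\ref{prop:filtration} at each step. This gives a chain of homogeneous ideals
\[
R(V)=L_0\supseteq L_1\supseteq\cdots\supseteq L_e=K(B).
\]
All the intermediate lists have excess at most $m-1$. By~\eqref{eq:piecebound} we thus have $\mu(L_{i-1}/L_i)\le d-1$ for every $i$. In particular $H_0(L_{i-1}/L_i)_d=0$, which means that
\[
(L_{i-1})_d\subseteq L_i+JL_{i-1}\subseteq L_i+J.
\]
All these ideals are homogeneous, so the inclusions combine to give $R(V)_d\subseteq K(B)+J$.

The monomial $\prod_{\ell,j}(x_\ell^{(j)})^{m-1}$ has degree $d$ and does not lie in $J$. Hence $K(B)\not\subseteq J$, and one of the generators~\eqref{eq:generators} lies outside $J$. None of its factors $\prod_{b\in B_j}b^{(j)}$ can lie in $J$. This says that each $B_j$ is $m$-free.
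\end{proof}

\begin{remark}\label{rem:sharp}
An $m$-free list has at most $(m-1)k$ members. So the coefficient $t-1$ in~\eqref{eq:hyp} cannot be replaced by any number larger than $t$. For $\dim F=1$ the bound~\eqref{eq:hyp} is exact, as the list of $t(m-1)+1$ copies of $x_1$ shows.

Moreover, the splitting cannot be avoided, even at the price of a constant factor. Let $q=p^h$ and let $B$ be the point set of the subgeometry $\PG(h,p)$ of $\PG(h,q)$. Its density is less than $2q/(h+1)$. Every $\F_p$-linear map $\F_p^{h+1}\to\F_q$ has a nonzero kernel, so $B$ is not $q$-free by Lemma~\ref{lem:avoid}.
\end{remark}

\begin{remark}
A list of $n$ forms is $2$-free exactly when its coefficient matrix has an $n\times n$ submatrix with nonzero permanent. For $m=t=2$, Theorem~\ref{thm:split} therefore contains Yu's theorem~\cite{Yu99} that an invertible $k\times k$ matrix has permanent rank at least $k/2$. Products of linear forms in truncated polynomial rings, under rank conditions on all subspaces, also appear in Yu's proof of the additive basis conjecture over $\F_3$~\cite{Yu25}. That conjecture has since been proved for all primes; see~\cite{ABC}.
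\end{remark}

\section{Algebraic Combinatorial Approach}\label{sec:codes}

We now turn the monomials provided by Theorem~\ref{thm:split} into codewords. The exponential gain comes from keeping $t=2$ fixed and letting $m$ grow through the orders of extension fields.

\subsection{The Covering Dimension of a Code}

\begin{theorem}\label{thm:cover}
Let $\mC$ be a nondegenerate $[n,k]_q$ code of density $\rho$. Then
\[
\gamma(\mC)\le2\,\big\lceil\log_q(\rho+1)\big\rceil.
\]
\end{theorem}

\begin{proof}
Put $r:=\lceil\log_q(\rho+1)\rceil$ and $m:=q^r$. Let $B$ be the list of columns of a generator matrix. For every subspace $F$ we have $|B_F|\le\rho\dim F\le(m-1)\dim F$. By Theorem~\ref{thm:split} with $t=2$, we can partition $B$ into two $m$-free lists $B_1$ and $B_2$.

By Lemma~\ref{lem:avoid}, for each $j$ there is a point of $\F_{q^r}^k$ at which no member of $B_j$ vanishes. By Lemma~\ref{lem:ext}, the coordinates that belong to $B_j$ are covered by the supports of $r$ codewords. Hence $2r$ codewords cover all coordinates.
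\end{proof}

\begin{example}\label{ex:simplex}
Let $\mC$ be the simplex code of dimension $k$, whose columns are the points of $\PG(k-1,q)$. Every nonzero subspace contains a column, so $\gamma(\mC)=k$. On the other hand, $\rho(\mC)\le n\le q^k-1$. Thus $\gamma(\mC)\ge\lceil\log_q(\rho(\mC)+1)\rceil$, and Theorem~\ref{thm:cover} is optimal up to the factor $2$ for every $q$.
\end{example}

For instance, consider a binary code whose coordinates are a union of $1023$ information sets. Whatever its dimension, it has a subcode of full support and dimension at most $20$. The classical argument gives $1023$.

In the language of matroids, Theorem~\ref{thm:cover} concerns loopless $\F_q$-representable matroids in which every set of rank $j$ has at most $\rho j$ elements. It says that their critical exponent is at most $2\lceil\log_q(\rho+1)\rceil$. Every bound on critical exponents that is derived from a linear growth rate by Edmonds' theorem can thus be replaced by a logarithmic one. In the binary case we also obtain a statement about colourings.

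\begin{corollary}
Let $B\subseteq\F_2^k$ be a union of $\rho\ge1$ linearly independent sets. The Cayley graph of $\F_2^k$ with connection set $B$ has chromatic number at most $4\rho^2$.
\end{corollary}

\begin{proof}
Put $r:=\lceil\log_2(\rho+1)\rceil$, so that $2^r\le2\rho$. The set $B$ has density at most $\rho$. The proof of Theorem~\ref{thm:cover} gives a linear map $\F_2^k\to\F_2^{2r}$ that vanishes at no element of $B$. This map is a proper colouring.
\end{proof}

\subsection{Nowhere-Zero Points over Non-Prime Fields}

In positive characteristic, the two lists of Theorem~\ref{thm:split} can be joined again. The device is the Frobenius map, which was used for nowhere-zero points by Alon and Tarsi~\cite{AT}.

\begin{lemma}\label{lem:merge}
Let $\F$ have characteristic $p$ and let $Q\ge2$ be a power of $p$. The concatenation of two $Q$-free lists is $Q^2$-free.
\end{lemma}

\begin{proof}
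Write $z:=x_1\cdots x_k$ and $J_m:=(x_1^m,\ldots,x_k^m)$. Let $P_1$ and $P_2$ be the two support polynomials. For $i=1,2$ there is a monomial $w_i$ such that $z^{Q-1}$ occurs in $w_iP_i$, say with coefficient $c_i\ne0$. The polynomial $w_iP_i$ is homogeneous of degree $k(Q-1)$, and every other monomial of this degree lies in $J_Q$. Hence
\[
w_iP_i\equiv c_iz^{Q-1}\pmod{J_Q}.
\]
Taking $Q$-th powers gives $(w_2P_2)^Q\equiv c_2^Qz^{Q^2-Q}\pmod{J_{Q^2}}$. Since $z^{Q^2-Q}J_Q\subseteq J_{Q^2}$, we obtain
\[
w_1P_1\,(w_2P_2)^Q\equiv c_1c_2^Q\,z^{Q^2-1}\not\equiv0\pmod{J_{Q^2}}.
\]
The left-hand side is a multiple of $P_1P_2$. Therefore $P_1P_2\notin J_{Q^2}$.
\end{proof}

\begin{theorem}\label{thm:point}
Let $q=p^h$ with $h\ge2$, and put $Q:=p^{\lfloor h/2\rfloor}$. Let $B=(b_1,\ldots,b_n)$ be a list of linear forms on $\F_q^k$ such that
\[
|B_F|\le(Q-1)(\dim F+1)
\]
for every subspace $F$. Then for all $a_1,\ldots,a_n\in\F_q$ there is $u\in\F_q^k$ with $b_i(u)\ne a_i$ for every $i\in[n]$.
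\end{theorem}

\begin{proof}
By Theorem~\ref{thm:split}, the list $B$ is a union of two $Q$-free lists. By Lemma~\ref{lem:merge} it is $Q^2$-free. Since $Q^2\le q$, Lemma~\ref{lem:avoid} applies.
\end{proof}

In particular, if $q$ is a square, then every nondegenerate $q$-ary code of density at most $\sqrt q-1$ has a codeword of full weight. Taking for $B$ the rows of several invertible matrices gives the following.

\begin{corollary}\label{cor:matrices}
Let $q=p^h$ and let $A_1,\ldots,A_s$ be invertible $k\times k$ matrices over $\F_q$, where $1\le s\le p^{\lfloor h/2\rfloor}-1$. Then there is a vector $u\in\F_q^k$ such that none of $A_1u,\ldots,A_su$ has a zero entry.
\end{corollary}

In fixed characteristic, the field size needed for $s$ matrices is therefore $O(s^2)$. The methods of~\cite{AT,NPT} require a field of size at least exponential in $s$. See also~\cite{Jaf} for recent work on this problem.

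\section{Geometric Approach}\label{sec:geom}

Theorem~\ref{thm:point} shows that every cover by hyperplanes is dense in some subspace. In this section we show that, for an irredundant cover, this subspace can be taken to be the whole span. We then compare the resulting bound with a construction.

\subsection{The Size of Minimal Blocking Sets}

A family of affine hyperplanes is an \textbf{irredundant cover} of $\F_q^k$ if it covers $\F_q^k$ and no proper subfamily does.

\begin{theorem}\label{thm:irredundant}
Let $q=p^h$ with $h\ge2$, and put $Q:=p^{\lfloor h/2\rfloor}$. Suppose that the hyperplanes $\{u\mid b_i(u)=a_i\}$, $i\in[n]$, form an irredundant cover of $\F_q^k$. Then
\[
n\ge(Q-1)\dim\langle b_1,\ldots,b_n\rangle+Q.
\]
\end{theorem}

\begin{proof}
Let $B=(b_1,\ldots,b_n)$, and choose a subspace $F$ that maximizes $|B_F|-(Q-1)\dim F$. Since the hyperplanes cover $\F_q^k$, Theorem~\ref{thm:point} shows that the maximum is at least $Q$. It therefore suffices to prove that $F$ contains every $b_i$.

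Suppose that $b_j\notin F$. By irredundancy, there is a point $u$ that lies only on the $j$-th hyperplane. In particular, $b_i(u)\ne a_i$ whenever $b_i\in F$.

By~\eqref{eq:contract} and the choice of $F$, every subspace $E\supseteq F$ satisfies
\[
|(B/F)_{E/F}|=|B_E|-|B_F|\le(Q-1)\dim(E/F).
\]
The members of $B/F$ are nonzero linear forms on the space
\[
W:=\{w\in\F_q^k\mid v(w)=0\text{ for all }v\in F\},
\]
whose dual is $V/F$. Theorem~\ref{thm:point}, applied to $W$, gives $w\in W$ with $b_i(w)\ne a_i-b_i(u)$ whenever $b_i\notin F$. If instead $b_i\in F$, then $b_i(u+w)=b_i(u)\ne a_i$. So $u+w$ lies on none of the hyperplanes, a contradiction.
\end{proof}

\begin{corollary}\label{cor:blocking}
Let $q=p^h$ and $1\le r\le k-1$, with $hr\ge2$. If $\mM$ is a minimal $r$-blocking set that spans $\PG(k-1,q)$, then
\[
|\mM|\ge\big(p^{\lfloor hr/2\rfloor}-1\big)(k+1)+1.
\]
\end{corollary}

\begin{proof}
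Apply Lemma~\ref{lem:ext} to $\mM$ and to its subsets. It shows that the hyperplanes $\{u\mid b(u)=0\}$, $b\in\mM$, form an irredundant cover of $\F_{q^r}^k$. The forms $b$ still span a space of dimension $k$ over $\F_{q^r}$. Now use Theorem~\ref{thm:irredundant} for the field of order $p^{hr}$.
\end{proof}

\subsection{Minimal Blocking Sets from Subgeometries}

The following construction is a series connection of projective geometries. It is the matroid version of Haj\'os' construction of critical graphs, and its use in the critical problem is classical; see~\cite{Oxl}. We include the proof in order to compare its size with Corollary~\ref{cor:blocking}.

\begin{construction}\label{con:series}
Let $q=p^h$, let $e:=hr$ and let $k=s(e+1)$ with $s\ge1$. Write $\F_p^k=U_1\oplus\cdots\oplus U_s$ with $\dim U_i=e+1$, and choose nonzero vectors $v_i\in U_i$. Let $\mM$ consist of the point $\langle v_1+\cdots+v_s\rangle$ and, for every $i$, all the points of $U_i$ other than $\langle v_i\rangle$. We regard $\mM$ as a subset of $\PG(k-1,q)$.
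\end{construction}

\begin{proposition}\label{prop:series}
The set $\mM$ of Construction~\ref{con:series} is a minimal $r$-blocking set that spans $\PG(k-1,q)$. Its size is
\[
|\mM|=s(p^e+\cdots+p)+1<\frac{2q^rk}{hr+1}.
\]
\end{proposition}

\begin{proof}
The count is immediate, and the inequality follows from $p^e+\cdots+p\le2p^e-2$. Each $U_i$ is spanned by its points other than $\langle v_i\rangle$, so $\mM$ spans.

By restriction, the $\F_q$-linear maps $\F_q^k\to\F_q^r$ correspond bijectively to the $\F_p$-linear maps $\varphi:\F_p^k\to\F_q^r\cong\F_p^e$. Each such $\varphi$ has a nonzero kernel on every $U_i$. If $\varphi$ vanishes at no point of any $U_i$ other than $\langle v_i\rangle$, then it vanishes at every $v_i$, and hence at their sum. So $\mM$ is an $r$-blocking set.

For minimality, note that we can prescribe any one-dimensional kernel on each $U_i$. Prescribing $\langle v_i\rangle$ for all $i$ gives a map whose only zero in $\mM$ is $\langle v_1+\cdots+v_s\rangle$. Now let $\langle v\rangle\ne\langle v_j\rangle$ be a point of $U_j$. Prescribe $\langle v\rangle$ on $U_j$ and $\langle v_i\rangle$ on the other summands. Then $\varphi(v_1+\cdots+v_s)=\varphi(v_j)\ne0$, so the only zero in $\mM$ is $\langle v\rangle$. Hence no point can be removed from $\mM$.
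\end{proof}

\begin{remark}\label{rem:open}
Let $hr\ge2$ and suppose that $hr+1$ divides $k$. By Corollary~\ref{cor:blocking} and Proposition~\ref{prop:series}, the least size $n$ of a minimal $r$-blocking set spanning $\PG(k-1,q)$ satisfies
\[
p^{\lfloor hr/2\rfloor}-1<\frac nk<\frac{2p^{hr}}{hr+1}.
\]
Thus $n/k$ grows like a power of $q^r$. We do not know the exponent. We expect the upper bound to be closer to the truth, which would correspond to replacing the factor $2$ in Theorem~\ref{thm:cover} by $1+o(1)$. By Remark~\ref{rem:sharp}, improving the constant in Theorem~\ref{thm:split} would not be enough for this. The loss occurs when the two lists are joined.
\end{remark}

\end{document}
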